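\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\w}{\omega}
\renewcommand{\k}{\kappa}
\renewcommand{\a}{\alpha}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\bdd}{\mathfrak{b}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\sch}{\mathsf{SCH}}

\begin{document}

\title{Barrelled spaces without barrelled countable enlargements}
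\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The barrelled countable enlargement problem asks whether every barrelled space with a discontinuous linear functional has a barrelled countable enlargement. We construct a counterexample of dimension $\k$ whenever $\k^{\aleph_0}=\k$ and $2^\k=\k^+$. In particular, there is a counterexample of dimension $\beth_{\w_1}$ unless there is an inner model with a measurable cardinal.

We also prove that this bound is sharp: relative to $\aleph_1$ inaccessible cardinals, it is consistent that there is no counterexample of dimension $<\!\beth_{\w_1}$. For spaces of cardinality $\continuum$, the problem is independent of $\zfc+\ch$.
\end{abstract}

\maketitle

\section{Introduction}

By a well-known theorem of Saxon and Levin \cite{SL} and Valdivia \cite{Val}, barrelledness passes to subspaces of countable codimension. The dual operation is less well behaved. Let $E$ be a barrelled space, with dual $E'$ and algebraic dual $E^*$. A \emph{countable enlargement} of $E$ is a Mackey topology $\tau(E,E'+M)$, where $M\sub E^*$ has dimension $\aleph_0$ and $M\cap E'=\{0\}$. This topology need not be barrelled. When it is, it is called a \emph{barrelled countable enlargement}, or BCE.

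If $E'=E^*$, then $E$ is called \emph{flat} \cite{STw}, and there is no room to enlarge it. The \emph{BCE problem}, which goes back to work of Robertson, Tweddle and Yeomans from 1980 \cite{RTY,TY}, asks whether this is the only obstruction:
\begin{center}
\emph{Does every non-flat barrelled space have a BCE?}
\end{center}
Robertson, Tweddle and Yeomans obtained a BCE whenever $E$ has a dense barrelled subspace of codimension at least $\continuum$. Saxon and Robertson \cite{SR} verified this for non-flat (LF)-spaces and, assuming the Continuum Hypothesis $\ch$, for non-flat separable barrelled spaces. The metrizable case is treated in \cite{Saxon}, and variants for separable spaces with weaker barrelledness properties in \cite{SSR4}.

The problem is closely tied to the study of small-dimensional barrelled spaces. Saxon and S\'anchez Ruiz showed in \cite{SSR} that the least infinite dimension of a metrizable barrelled space is the unbounding number $\bdd$, and they applied cardinal characteristics to BCEs in \cite{SSR2,SSR3}. Their work was taken up by Brian and Stuart \cite{BS}, who found barrelled subspaces of dimension at most $\mathrm{non}(\mathcal M)$ densely in every separable Banach space. To our knowledge the general BCE problem has remained open, with no counterexample known in any model of set theory. Here and below, a \emph{counterexample} is a non-flat barrelled space with no BCE.

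We prove two main theorems. The first is Theorem~\ref{thm:negative}.

\begin{theoremA}
If $\k$ is an infinite cardinal with $\k^{\aleph_0}=\k$ and $2^\k=\k^+$, then there is a counterexample of dimension $\k$.
\end{theoremA}

A single such cardinal is enough, and it is very hard for there to be none. Corollary~\ref{cor:negative} records the following consequences.
\begin{itemize}
\item The Generalized Continuum Hypothesis, $\gch$, gives a counterexample of dimension $\continuum$.
\item The Singular Cardinal Hypothesis, $\sch$, gives one of dimension $\beth_{\w_1}$.
\item The BCE problem has a negative answer if there is no inner model with a measurable cardinal. It also has a negative answer if there is a strongly compact cardinal, or if the Proper Forcing Axiom holds.
\end{itemize}

One might expect that a better argument would remove the hypothesis $2^\k=\k^+$. The second main theorem, which combines Theorems~\ref{thm:positive} and~\ref{thm:sharp}, shows that it cannot be removed, and that the bound $\beth_{\w_1}$ is exact.

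\begin{theoremA}
It is consistent with $\zfc+\ch$ that every non-flat barrelled space of dimension $\leq\!\continuum$ has a BCE. Relative to the existence of $\aleph_1$ inaccessible cardinals, it is consistent with $\zfc+\sch$ that every non-flat barrelled space of dimension $<\!\beth_{\w_1}$ has a BCE.
\end{theoremA}

So for spaces of cardinality $\continuum$ the BCE problem is undecidable, even under $\ch$. We also give a second, unrelated kind of counterexample (Theorem~\ref{thm:small}), which shows that the lower bound $\bdd$ of \cite{SSR} does not extend to all non-flat spaces:
\begin{itemize}
\item It is consistent with Martin's Axiom and $\neg\ch$ that there is a non-flat barrelled space of dimension $\aleph_1$.
\end{itemize}

We do not obtain a counterexample in $\zfc$ alone. The unrestricted problem is left open only in universes where $2^\k>\k^+$ for every $\k=\k^{\aleph_0}$, and hence where $\sch$ fails at a proper class of cardinals.

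All spaces are Hausdorff and locally convex, over $\K=\R$ or $\mathbb C$, and dimension is always algebraic. Our references are \cite{PCB} for barrelled spaces and \cite{Jech} for set theory. Sections~\ref{sec:negative} and~\ref{sec:principle} involve no forcing. A poset is \emph{$\theta$-closed} if its decreasing sequences of length $<\!\theta$ have lower bounds.

\section{The first main theorem}\label{sec:negative}

We give $E^*$ the topology of pointwise convergence. Thus ``bounded'' means pointwise bounded. Boundedness and convergence can be tested on a Hamel basis, and bounded sets have compact closure. We use the following standard description of barrelledness.
\begin{itemize}
\item[$\circ$] A barrelled space carries its Mackey topology. If a subspace $F\sub E^*$ separates points, then $\tau(E,F)$ is barrelled if and only if $F$ contains the closure of each of its bounded subsets. In particular, the dual of a barrelled space is sequentially closed in $E^*$.
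\end{itemize}
Let $c_{00}$ be the space of finitely supported scalar sequences. For $a\in c_{00}$ and a sequence $f=\seq{f_k}{k\in\w}$ of functionals or scalars, put $a\cdot f=\sum_k a(k)f_k$. Since $\K^\w$ is the algebraic dual of $c_{00}$, we have:
\begin{equation}\label{eq:onto}
\text{if the $a_n\in c_{00}$ are linearly independent, $x\mapsto\seq{a_n\cdot x}{n\in\w}$ maps $\K^\w$ onto $\K^\w$.}
\end{equation}

The next criterion is essentially from \cite{RTY}. We include its short proof.

\begin{lemma}\label{lem:criterion}
A countable enlargement $\tau(E,E'+M)$ of a barrelled space $E$ is barrelled if and only if no bounded sequence in $E'+M$ is linearly independent modulo $E'$.
\end{lemma}
\begin{proof}
Let $N\sub M$ be a finite-dimensional subspace, with some norm, and let $D\sub E'+N$ be bounded. Suppose $g_n+f_n\in D$, where $g_n\in E'$, $f_n\in N$ and $\|f_n\|\to\infty$. Then a subsequence of $-g_n/\|f_n\|$ converges to a unit vector of $N$, which is impossible because $E'$ is sequentially closed. So $D$ lies in the sum of a bounded subset of $E'$ and a bounded subset of $N$, and therefore $\overline D\sub E'+N$. This proves the ``if'' direction. It also shows that $E'+N$ is sequentially closed.

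Conversely, suppose the enlargement is barrelled and $\seq{h_n}{n\in\w}$ is bounded in $E'+M$. Then $T(c)=\sum_n c_nh_n$ defines a continuous linear map $\ell^1\to E'+M$. Write $M$ as an increasing union of finite-dimensional spaces $N_k$. The closed subspaces $T^{-1}(E'+N_k)$ cover $\ell^1$, so by the Baire Category Theorem one of them equals $\ell^1$. Hence the $h_n$ are linearly dependent modulo $E'$.
\end{proof}

Call a subspace $F\sub E^*$ \emph{thin} if it contains no bounded, linearly independent sequence. If $F$ is thin and separates points, then $\tau(E,F)$ is barrelled. Our plan is to build a thin space that is maximal up to finite dimension.

\begin{lemma}\label{lem:thin}
Let $F\sub E^*$ be thin.
\begin{enumerate}
\item If $N\sub E^*$ is finite-dimensional, then $F+N$ is thin.
\item Suppose $\seq{f_k}{k\in\w}$ is linearly independent modulo $F$, and $F+\Span\{f_k:k\in\w\}$ is thin. If $\seq{f_k-g_k}{k\in\w}$ is bounded, then $F+\Span\{g_k:k\in\w\}$ is thin.
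\end{enumerate}
\end{lemma}
\begin{proof}
(1) The span of a bounded independent sequence in $F+N$ would meet $F$ in an infinite-dimensional space. Its absolutely convex hull, which is bounded, would then contain an independent sequence from $F$.

(2) Suppose $v_n+a_n\cdot g$ is a bounded independent sequence, with $v_n\in F$ and $a_n\in c_{00}$. By (1), we may pass to a subsequence for which the $a_n$ are linearly independent. Multiplying the terms by scalars in $(0,1]$, we may also assume $\sum_k|a_n(k)|\leq1$. Then $a_n\cdot(f-g)$ is a bounded sequence. So $v_n+a_n\cdot f$ is a bounded independent sequence, a contradiction.
\end{proof}

The difficulty is that the union of an increasing sequence of thin spaces need not be thin. We overcome it by combining the freedom in Lemma~\ref{lem:thin}(2) with a theorem of Engelking and Kar\l owicz \cite{EK}.

\begin{lemma}\label{lem:EK}
If $\k^{\aleph_0}=\k$, there are functions $\pi_\a:\k\to\k$, for $\a<2^\k$, with the following property. For any distinct $\a_0,\a_1,\dots$ and any $\xi_0,\xi_1,\dots<\k$, there is an $i<\k$ with $\pi_{\a_n}(i)=\xi_n$ for all $n$.
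\end{lemma}
\begin{proof}
There are $\k$ pairs $(s,\sigma)$ where $s\sub\k$ is countable and $\sigma$ is a countable partial function from $\mathcal P(s)$ to $\k$. Use these pairs as the domain. For $A\sub\k$, let $\pi_A(s,\sigma)=\sigma(A\cap s)$ if this is defined, and $0$ otherwise. Countably many distinct sets $A$ have distinct traces on some countable $s$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:negative}
If $\k$ is an infinite cardinal with $\k^{\aleph_0}=\k$ and $2^\k=\k^+$, then there is a non-flat barrelled space of dimension $\k$ with no BCE.
\end{theorem}
\begin{proof}
Let $E$ be the vector space of countably supported functions $\k\to\K$. It has dimension $\k$; fix a Hamel basis $\{e_i:i<\k\}$. Let $F_0$ be the span of the evaluation functionals. Then $F_0$ separates points. It is thin by \eqref{eq:onto}, because a sequence in $F_0$ involves only countably many coordinates.

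List all sequences in $E^*$ as $f^\a=\seq{f^\a_k}{k\in\w}$, for $\a<\k^+$, and fix functions $\pi_\a$ as in Lemma~\ref{lem:EK}. We define increasing subspaces $F_\a\sub E^*$ for $\a\leq\k^+$, taking unions at limits, with $|F_\a|\leq\k$ for $\a<\k^+$.

Say that $\a$ is \emph{accepted} if $f^\a$ is linearly independent modulo $F_\a$ and $F_\a+\Span\{f^\a_k:k\in\w\}$ is thin. If $\a$ is not accepted, let $F_{\a+1}=F_\a$. If it is accepted, fix a surjection
$$c_\a:\k\to F_\a\times(c_{00}\setminus\{0\})\times\w.$$
Given $i<\k$, let $(v,a,t)=c_\a(\pi_\a(i))$. Because $a\neq0$, we can change a single term of $\seq{f^\a_k(e_i)}{k\in\w}$ to obtain a scalar sequence $\seq{g^\a_k(e_i)}{k\in\w}$ with
\begin{equation}\label{eq:mark}
v(e_i)+\textstyle\sum_k a(k)\,g^\a_k(e_i)=t.
\end{equation}
Doing this for each $i$ defines functionals $g^\a_k\in E^*$, and $\seq{f^\a_k-g^\a_k}{k\in\w}$ is bounded. Put $F_{\a+1}=F_\a+\Span\{g^\a_k:k\in\w\}$.

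\begin{claim}
$F_\beta$ is thin for every $\beta\leq\k^+$.
\end{claim}

\noindent\emph{Proof of the claim:} We use induction, and Lemma~\ref{lem:thin}(2) handles successor steps. Suppose $\beta$ is a limit and $\seq{h_n}{n\in\w}$ is a bounded independent sequence in $F_\beta$. Each earlier $F_\a$ contains only finitely many of its terms. Passing to a subsequence, we may assume $h_n\in F_{\a_n+1}\setminus F_{\a_n}$ with $\a_0<\a_1<\cdots$. Write
$$h_n=v_n+a_n\cdot g^{\a_n},\qquad v_n\in F_{\a_n},\quad a_n\neq0.$$
By Lemma~\ref{lem:EK}, there is one $i<\k$ such that $c_{\a_n}(\pi_{\a_n}(i))=(v_n,a_n,n)$ for all $n$. Now \eqref{eq:mark} gives $h_n(e_i)=n$ for all $n$, contradicting boundedness. \hfill$\dashv$

\smallskip
Let $F=F_{\k^+}$, and give $E$ the barrelled topology $\tau(E,F)$. It is not flat, because $E^*$ is not thin: the coordinate functionals of a Hamel basis form a bounded set.

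Suppose $\tau(E,F+M)$ is a BCE. By Lemmas~\ref{lem:criterion} and~\ref{lem:thin}(1), $F+M$ is thin. Choose $\a$ such that $f^\a$ is a basis of $M$. Since $F_\a\sub F$, this $\a$ was accepted. But then $\seq{f^\a_k-g^\a_k}{k\in\w}$ is a bounded sequence in $F+M$ that is linearly independent modulo $F$, contradicting Lemma~\ref{lem:criterion}.
\end{proof}

\begin{corollary}\label{cor:negative}
There is a counterexample of dimension $\continuum$ under $\gch$, and one of dimension $\beth_{\w_1}$ under $\sch$. There is a counterexample if there is no inner model with a measurable cardinal, if the Proper Forcing Axiom holds, or if there is a strongly compact cardinal.
\end{corollary}
\begin{proof}
Under $\gch$, take $\k=\aleph_1$. A singular strong limit cardinal $\k$ of uncountable cofinality satisfies $\k^{\aleph_0}=\k$, and $\sch$ gives $2^\k=\k^+$. Finally, $\sch$ holds if there is no inner model with a measurable cardinal \cite{DJ}, it follows from the Proper Forcing Axiom \cite{Viale}, and by Solovay's theorem it holds above a strongly compact cardinal \cite[Chapter 20]{Jech}.
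\end{proof}

By the theorem of \cite{RTY} quoted in the introduction, these spaces have no dense barrelled subspace of codimension $\geq\!\continuum$. So under $\gch$ the Saxon--Levin--Valdivia theorem has a converse for them: a dense subspace is barrelled if and only if its codimension is countable.

\section{A guessing principle that yields enlargements}\label{sec:principle}

The construction above works because each stage can anticipate all the earlier ones. This section isolates a combinatorial principle that rules out such behavior, and shows how it produces BCEs.

Let $\Y=\bigcup_{l\in\w}\R^{\w\setminus\{l\}}$. For uncountable cardinals $\theta\leq\nu$, consider the following statement.
\begin{itemize}
\item[$(\dagger_{\theta,\nu})$] Suppose $|I|=\nu$, $G:\R^I\to\R^I$ is any function, and $J_0\in[I]^{<\theta}$. Then there are $J\in[I]^{<\theta}$ containing $J_0$, and $v\in\R^J$, such that for every $\Phi:I\times\Y\to\R$ there are $u_0,u_1,\dots\in\R^I$ satisfying:
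\begin{enumerate}
\item[(a)] $G(u_m)\rest J=v$ for all $m$;
\item[(b)] for each $i\in I\setminus J$ there is an $l\in\w$ with
$$u_l(i)=\Phi\big(i,\seq{G(u_m)(i)}{m\neq l}\big).$$
\end{enumerate}
\end{itemize}
Roughly, (b) says that at each coordinate, some input is guessed correctly from the other outputs. Only the cardinality of $\R$ matters here, so we may let the inputs and outputs take values in any two sets of size $\continuum$.

For the rest of the section, $E$ is a barrelled space with Hamel basis $B$. For $J\sub I\sub B$, write $J\lhd I$ if for every sequence $\seq{t_n}{n\in\w}$ in $E^*$ there are $h_n\in E'$, all vanishing on $J$, such that $h_n(e)-t_n(e)\to0$ for every $e\in I\setminus J$.

\begin{lemma}\label{lem:lhd}
The relation $\lhd$ is reflexive and transitive. Moreover:
\begin{enumerate}
\item If $J\sub I\sub K$ and $J\lhd K$, then $J\lhd I$.
\item If $I_0\lhd I_1\lhd I_2\lhd\cdots$, then $I_0\lhd\bigcup_kI_k$.
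\item If $J\lhd B$ for some countable $J$, then $E$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
Reflexivity and (1) are immediate, and transitivity is a special case of (2).

For (2), fix $\seq{t_n}{n\in\w}$. By recursion on $k$, choose $h^k_n\in E'$ vanishing on $I_k$ such that $\sum_{j\leq k}h^j_n-t_n\to0$ on $I_{k+1}\setminus I_k$ as $n\to\infty$. On that set, $h^j_n$ vanishes whenever $j>k$. So $h_n=\sum_{j\leq n}h^j_n$ is as required.

For (3), let $f\in E^*$. Because $E'$ separates points and $J$ is countable, there are $g_n\in E'$ converging to $f$ on $J$. Apply $J\lhd B$ to $t_n=f-g_n$. Then $g_n+h_n\to f$ on all of $B$, so $f\in E'$.
\end{proof}

\begin{lemma}\label{lem:use}
Assume $(\dagger_{\theta,\nu})$, and suppose $E$ has no BCE. If $I\sub B$ and $|I|=\nu$, then every $J_0\in[I]^{<\theta}$ is contained in some $J\lhd I$ with $|J|<\theta$.
\end{lemma}
\begin{proof}
We first observe that for every sequence $f$ in $E^*$ there are linearly independent $a_n\in c_{00}$, and $g_n\in E'$, such that
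\begin{equation}\label{eq:tall}
g_n-a_n\cdot f\to0.
\end{equation}
Indeed, if the span of $f$ is finite-dimensional modulo $E'$, then $\{a:a\cdot f\in E'\}$ is infinite-dimensional. Otherwise, Lemma~\ref{lem:criterion} gives a bounded sequence $g_n-a_n\cdot f$ that is independent modulo $E'$, and we divide its $n$th term by $n+1$.

For $u\in(\K^\w)^I$, define $f^u_k\in E^*$ by $f^u_k(e)=u(e)(k)$ for $e\in I$, and $f^u_k(e)=0$ for $e\in B\setminus I$. Choose $a^u_n$ and $g^u_n$ satisfying \eqref{eq:tall} for $f^u$, and put
$$G(u)(e)=\big(\seq{a^u_n}{n\in\w},\ \seq{g^u_n(e)}{n\in\w}\big)\in c_{00}^{\,\w}\times\K^\w.$$
We may assume $J_0\neq\emptyset$. Let $J$ and $v$ be given by $(\dagger_{\theta,\nu})$. All $u$ with $G(u)\rest J=v$ share the same independent sequence $a_n=a^u_n$.

To see that $J\lhd I$, fix $\seq{t_n}{n\in\w}$. Suppose $e\in I$ and $y$ is a sequence of possible outputs indexed by $\w\setminus\{l\}$, with second components $y_m\in\K^\w$. Using \eqref{eq:onto}, let $\Phi(e,y)$ be some $x\in\K^\w$ such that, for all $n$,
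$$(-1)^l\,a_n\cdot x=t_n(e)-\sum_{m<2n,\ m\neq l}(-1)^my_m(n).$$
Take $u_0,u_1,\dots$ satisfying (a) and (b), and define
$$h_n=\sum_{m<2n}(-1)^mg^{u_m}_n\in E'.$$
By (a), the terms of this sum cancel in pairs on $J$. If $e\in I\setminus J$ and $l$ is as in (b), then for $2n>l$ we have
$$h_n(e)-t_n(e)=(-1)^l\big(g^{u_l}_n(e)-a_n\cdot u_l(e)\big),$$
which tends to $0$ by \eqref{eq:tall}.
\end{proof}

In particular, $(\dagger_{\aleph_1,\nu})$ implies that there is no counterexample of dimension $\nu$.

\section{Forcing the guessing principle}\label{sec:forcing}

Call a regular cardinal $\lambda>\aleph_1$ \emph{suitable} if $\lambda^{<\lambda}=\lambda$ and there are a set $S\sub\lambda$ of limit ordinals, and cofinal sets $C_\delta\sub\delta$ of order type $\w$ for $\delta\in S$, such that
\begin{itemize}
\item[$\circ$] every unbounded subset of $\lambda$ contains some $C_\delta$;
\item[$\circ$] every $\gamma<\lambda$ of uncountable cofinality has a club subset disjoint from $S$.
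\end{itemize}
Jensen proved that in $L$, every regular $\lambda>\aleph_1$ that is not weakly compact has a non-reflecting stationary set $S$ of ordinals of cofinality $\w$, and that $\diamondsuit(S)$ holds (see \cite{Jensen,Devlin}). So all such cardinals are suitable in $L$. Forcing of size $<\!\lambda$ preserves suitability, since each new unbounded subset of $\lambda$ contains an old one.

\begin{theorem}\label{thm:forcing}
Let $\lambda$ be suitable, and let $\theta<\lambda$ be an uncountable regular cardinal with $\theta^{<\theta}=\theta$. There is a $\theta$-closed, $\theta^+$-cc poset of size $\lambda$ that forces $(\dagger_{\theta,\nu})$ for every cardinal $\nu\geq\theta$ such that, in the ground model, $\rho^\nu<\lambda$ for all $\rho<\lambda$.
\end{theorem}

The poset adds $\lambda$ generic functions, while promising that certain $\w$-sequences of them will satisfy (b). It is in the spirit of Shelah's forcings for uniformizing ladder systems (see \cite{EM}).

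We work with real-valued functions of size $<\!\theta$ whose domains are subsets of $\{(\a,i):i\leq\a<\lambda\}$. We call $\a$ the \emph{row} of the entry $(\a,i)$. Such a function $x$ is an \emph{array} if $(\delta,\delta)\in\dom(x)$ whenever $\delta$ is a limit point of the set of rows of $x$. Any of these functions has a \emph{completion} to an array, obtained by putting $0$ at the missing diagonal entries. We say $x$ is \emph{supported in} $d\sub\lambda$ if $\dom(x)\sub d\times d$, and we write $x\rest d$ for the restriction of $x$ to $d\times d$. Two functions are \emph{compatible} if their union is a function.

Fix an enumeration $\seq{z_\beta}{\beta<\lambda}$ of $H(\lambda)$. We define four notions by a simultaneous recursion on $\delta<\lambda$.

\smallskip
\emph{Active ordinals.} Let $\delta\in S$ and $C_\delta=\{\beta_0<\beta_1<\cdots\}$. Then $\delta$ is active if $z_{\beta_m}=(r,K,\varphi,d_m,\a_m,g_m)$ for all $m$, where $r,K,\varphi$ do not depend on $m$, and:
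\begin{itemize}
\item[$\circ$] $r$ and the $d_m$ are admissible subsets of $\delta$, with $r\sub d_m$, and each of the sets $r,\ d_0\setminus r,\ d_1\setminus r,\dots$ lies entirely below the next;
\item[$\circ$] $\a_m\in d_m\setminus r$ is a successor ordinal, and $\sup_m\a_m=\delta$;
\item[$\circ$] $K\sub r$ is a set of successor ordinals;
\item[$\circ$] for $i\in K$ and $y\in\Y$, $g_m(i)$ is a name on $d_m$ and $\varphi(i,y)$ is a name on $r$.
\end{itemize}

\emph{Admissible sets.} A closed bounded set $d\sub\lambda$ is admissible if, for each active $\delta\in d$ with data as above, $d$ contains every $\a_m$, and all members of the names $g_m(i)$ and $\varphi(i,y)$ with $i\in K\cap d$ are supported in $d$.

\smallskip
\emph{Names.} A name on an admissible set $d$ is a family of at most $\theta$ pairwise incompatible conditions supported in $d$, each labelled by a real number, such that every condition supported in $d$ is compatible with one of them. An array \emph{evaluates} the name as $t$ if it contains a member with label $t$.

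\smallskip
\emph{Conditions.} Let $\delta$ be active, with data as above, and let $i\in K$. Relative to $\delta$, an array $x$ \emph{uses $i$ at $m$} if $(\a_m,i)\in\dom(x)$. It \emph{settles} $i$ if there are $l\in\w$ and $y\in\R^{\w\setminus\{l\}}$ such that $x$ evaluates $g_m(i)$ as $y(m)$ for every $m\neq l$, and evaluates $\varphi(i,y)$ as $x(\a_l,i)$. Say that $\delta$ is \emph{on} in $x$ if $\delta$ is active and $x(\delta,\delta)=1$. An array $x$ is a \emph{condition} if every $\delta$ that is on in $x$ satisfies
\begin{itemize}
\item[$(*)_\delta$] for all but finitely many $m$, $x$ settles each $i$ that it uses at $m$.
\end{itemize}
It is a \emph{finished} condition if this holds with ``all'' in place of ``all but finitely many.''

\smallskip
The recursion is legitimate, because the admissible subsets of $\delta$, and the conditions supported in them, depend only on the active ordinals below $\delta$. Note that settling is preserved when an array is enlarged, and that $(*)_\delta$ involves only rows below $\delta$. Let $\PP$ be the set of conditions, ordered by reverse inclusion.

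\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item Each ordinal $\beta+1<\lambda$ is admissible, and so is the intersection of two admissible sets. If $\theta\leq\nu<\lambda$, then every subset of $\lambda$ of size $\leq\!\nu$ lies in an admissible set of size $\leq\!\nu$.
\item The restriction of a condition to an admissible set is a condition.
\item The completed union of a chain of fewer than $\theta$ finished conditions is a finished condition.
\item Let $\delta$ be on in an array $x$. If the off-diagonal entries of $x$ in rows below $\delta$ are covered by finitely many conditions contained in $x$, then $x$ satisfies $(*)_\delta$.
\item The union of two compatible conditions is a condition. Every name is a maximal antichain of $\PP$, and $\PP$ has the $\theta^+$-cc.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), only the last assertion needs proof. Each pair $(\delta,i)$ requires at most $\theta$ further ordinals, since $|\Y|=\continuum\leq\theta$. Add all required ordinals and all limit points, and repeat this $\w_1$ times. Taking the closure once more adds only ordinals of uncountable cofinality. These are neither active nor successors, so they require nothing new.

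For (2), if $d$ is admissible and $\delta,i\in d$, then all entries involved in settling $i$ lie in $d\times d$. For (3), if $\delta$ is on in the completed union and $i$ is used there, then both things are true of a single member of the chain.

For (4), consider one of the covering conditions. Either $\delta$ is on in it, or its rows below $\delta$ are bounded in $\delta$. In both cases, for all large $m$, it settles everything it uses at $m$.

The first assertion of (5) follows from (4). For the second, a condition supported in $d$ is compatible with $x$ as soon as it is compatible with $x\rest d$; now use (2). The chain condition follows from the first assertion and the $\Delta$-system lemma, as $\theta^{<\theta}=\theta$.
\end{proof}

The next lemma is the main step. It says that the promises can always be kept.

\begin{lemma}\label{lem:finish}
Every condition supported in an admissible set $e$ is contained in a finished condition supported in $e$.
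\end{lemma}
\begin{proof}
We use induction on $\gamma=\max e$. The inductive hypothesis, together with parts (3) and (5) of Lemma~\ref{lem:basic}, gives the following.
\begin{itemize}
\item[$(\star)$] Let $d\sub e\cap\gamma$ be admissible. Given fewer than $\theta$ names whose members are supported in $d$, every condition supported in $d$ extends to a finished condition, supported in $d$, that evaluates them all.
\end{itemize}
Let $x$ be a condition supported in $e$.

\smallskip
\emph{Case 1: $\gamma$ is not on in $x$.} If $x$ has no rows below $\gamma$, it is already finished. If these rows are bounded by some $\beta<\gamma$, extend $x\rest(\beta+1)$ to a finished condition $q$ supported in $e\cap(\beta+1)$. Then $x\cup q$ is finished.

Otherwise $\rho=\mathrm{cf}(\gamma)<\theta$. Choose a continuous increasing sequence $\seq{\beta_\xi}{\xi\leq\rho}$ with $\beta_\rho=\gamma$ and $\beta_\xi\notin S$ for all limit $\xi<\rho$. We build an increasing chain of finished conditions $q_\xi\supseteq x\rest(\beta_\xi+1)$, with $q_\xi$ supported in $e\cap(\beta_\xi+1)$. At $0$ use $(\star)$, and at successor steps apply $(\star)$ to the condition $q_\xi\cup x\rest(\beta_{\xi+1}+1)$. At a limit $\xi\leq\rho$, take the completion of $\bigcup_{\zeta<\xi}q_\zeta\cup x\rest(\beta_\xi+1)$. This is finished because $\beta_\xi$ is not on in it. Then $q_\rho$ is as required.

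\smallskip
\emph{Case 2: $\gamma$ is on in $x$.} In this case ``uses'' and ``settles'' refer to $\gamma$, and $r,K,\varphi,d_m,\a_m,g_m$ are its data. Put $e_m=e\cap d_m$. Fix $k$ such that $x$ settles everything it uses at any $m>k$. Let $x_k$ be $x$ with the entry at $(\gamma,\gamma)$ changed to $0$. We construct conditions $x_k\sub x_{k+1}\sub\cdots$, supported in $e$, such that for $l>k$:
\begin{enumerate}
\item[(i)] $x_l\rest(\a_l+1)$ is finished;
\item[(ii)] $x_l$ settles every $i$ used by $x_{l-1}$;
\item[(iii)] $x_l$ settles every $i$ that it uses at some $m>l$.
\end{enumerate}
Note that (iii) also holds for $l=k$.

Suppose $x_{l-1}$ is given. We first enlarge it without touching row $\a_l$. For $m\neq l$, to \emph{visit} $m$ is to replace the current condition $z$ by $z\cup q$, where $q\supseteq z\rest e_m$ is a finished condition supported in $e_m$. A \emph{round} consists of $\w$ visits, in which each $m\neq l$ is visited infinitely often. We perform $\w$ rounds, taking completed unions at limit stages.

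We must check that the array $z$ reached at a limit stage is a condition. For $m\neq l$, the array $z\rest e_m$ is a union of a chain of finished conditions, together with some diagonal zeros, so it is finished. Fix $\delta<\gamma$. For all large $m$ we have $e_m\cap\delta\sub e\cap r$, and $e\cap r$ is contained in every $e_{m'}$. Hence the off-diagonal entries of $z$ in rows below $\delta$ are covered by $x_{l-1}$ and finitely many of the $z\rest e_m$. So Lemma~\ref{lem:basic}(4) applies.

Every used $i$ belongs to $e$. As $e$ is admissible, the members of $g_m(i)$ and of each $\varphi(i,y)$ are supported in $e_m$. By $(\star)$, we can therefore arrange the following for every $i$ that is used at the start of a round. That round evaluates $g_m(i)$ for all $m\neq l$, producing a sequence $y_i\in\R^{\w\setminus\{l\}}$, and the next round evaluates $\varphi(i,y_i)$, say as $t_i$. After all the rounds, this has been done for every $i$ used by the resulting condition $z$.

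Row $\a_l$ is unchanged, because $\a_l$ is a successor ordinal outside every $d_m$ with $m\neq l$. So if $z$ uses $i$ at $l$, then $i$ was already settled by $x_{l-1}$. For every other $i$ used by $z$, add the entry $(\a_l,i)\mapsto t_i$. The new entries form a condition by themselves, so the result $z'$ is a condition. It settles every $i$ that it uses. Finally, use $(\star)$ to extend $z'\rest(\a_l+1)$ to a finished condition $q$ supported in $e\cap(\a_l+1)$, and let $x_l=z'\cup q$. This leaves the rows $\a_m$ with $m>l$ unchanged, so (i)--(iii) hold.

Now take the completion of $\bigcup_lx_l$, and restore the value $1$ at $(\gamma,\gamma)$. The resulting array contains $x$. It is finished, by (i) for the ordinals below $\gamma$ and by (ii) for $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
By Lemmas~\ref{lem:basic} and~\ref{lem:finish}, the finished conditions form a dense, $\theta$-closed, $\theta^+$-cc subset of $\PP$, of size $\lambda$. Fix $\nu$ as in the theorem, and let $I$ be the set of successor ordinals below $\nu$. For each successor ordinal $\a$ with $\nu<\a<\lambda$, let $\dot u_\a$ name the generic member of $\R^I$ written in row $\a$.

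Suppose $p$ forces that $\dot G$ and $J_0$ witness the failure of $(\dagger_{\theta,\nu})$. For each such $\a$, use an increasing $\w$-sequence of finished conditions to find a condition $p_\a\supseteq p$, a set $J_\a\in[I]^{<\theta}$ containing $J_0$, and $v_\a\in\R^{J_\a}$, such that
$$p_\a\Vdash\dot G(\dot u_\a)\rest J_\a=v_\a\qquad\text{and}\qquad\{i\in I:(\a,i)\in\dom(p_\a)\}\sub J_\a.$$
Since $2^\nu<\lambda$, there are $\lambda$ ordinals $\a$ with the same pair $(J_\a,v_\a)=(J,v)$. Discard the others. Choose $\dot\Phi$ such that $p$ forces that (a) and (b) cannot be satisfied for $J$, $v$ and $\dot\Phi$.

Put $K=I\setminus J$. For $i\in K$ and $y\in\Y$, choose maximal antichains $g_\a(i)$ and $\varphi(i,y)$ deciding $\dot G(\dot u_\a)(i)$ and $\dot\Phi(i,y)$, labelled by the values decided. Choose an admissible set $d_\a$ of size $\nu$ that contains $I\cup\{\a\}$ and supports $p_\a$, all members of the $g_\a(i)$, and all members of the $\varphi(i,y)$.

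By the hypothesis on $\nu$, we may assume that the $d_\a$ form a $\Delta$-system. Its root $r$ is admissible, contains $K$, and supports the members of every $\varphi(i,y)$. We may also assume that $\a\notin r$ and that $p_\a\rest r$ does not depend on $\a$. Let $\beta(\a)$ be the index of $(r,K,\varphi,d_\a,\a,g_\a)$ in our enumeration of $H(\lambda)$. Thinning once more, we may assume that the sets $(d_\a\setminus r)\cup\{\beta(\a)\}$ lie above $r$, and that each lies entirely above all the earlier ones.

Some $C_\delta$ is contained in the set of remaining $\beta(\a)$, say $C_\delta=\{\beta(\a_m):m\in\w\}$ in increasing order. This $\delta$ is active, with the data just chosen. Let
$$q=\textstyle\bigcup_mp_{\a_m}\cup\{((\delta,\delta),1)\}.$$
This is a function. For each $\beta<\delta$, its entries in rows $\leq\!\beta$ are covered by finitely many $p_{\a_m}$. So $q$ is an array, and by Lemma~\ref{lem:basic}(4) it satisfies all requirements below $\delta$. Relative to $\delta$, it uses no $i\in K$. Thus $q$ is a condition extending $p$.

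A generic filter containing $q$ contains, for each $i\in K$, a finished extension of $q$ that uses $i$, and therefore settles it. Hence $q$ forces that the functions $\dot u_{\a_m}$ satisfy (a) and (b). This contradicts the choice of $\dot\Phi$.
\end{proof}

To iterate this forcing, we need to know that later steps do not undo earlier ones.

\begin{lemma}\label{lem:preserve}
If $\lambda$ is regular, $\continuum\leq\nu$ and $2^\nu\leq\lambda$, then $\lambda$-closed forcing preserves $(\dagger_{\theta,\nu})$.
\end{lemma}
\begin{proof}
The forcing adds no members of $\R^I$, no pairs $(J,v)$ and no functions $\Phi$. Suppose $p$ forces that the principle fails for $\dot G$ and $J_0$, with $\dot\Phi_{J,v}$ defeating the pair $(J,v)$. Below $p$, build a decreasing sequence of length $\lambda$ deciding every $\dot G(u)$ and every $\dot\Phi_{J,v}$. This defines $G$ and $\Phi_{J,v}$ in the ground model. There the principle gives a pair $(J,v)$, and functions $u_m$ satisfying (a) and (b) for $G$ and $\Phi_{J,v}$. A single term of the sequence makes the countably many decisions involved, a contradiction.
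\end{proof}

\section{How small can a counterexample be?}\label{sec:size}

We begin with the part of the second main theorem that needs no large cardinals.

\begin{theorem}\label{thm:positive}
Assume $V=L$, and let $\nu$ be an uncountable cardinal. There is a cardinal-preserving forcing extension in which $\ch$ holds and every non-flat barrelled space of dimension $\leq\!\nu$ has a BCE. In particular, the BCE problem for spaces of cardinality $\continuum$ is independent of $\zfc+\ch$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:forcing} with $\theta=\aleph_1$ and $\lambda=\nu^{++}$. The extension has the same reals and cardinals, and satisfies $(\dagger_{\aleph_1,\nu'})$ for every uncountable $\nu'\leq\nu$. Suppose $E$ is barrelled, has no BCE, and has a Hamel basis $B$ of size $\leq\!\nu$. Then there is a countable $J\lhd B$: this is Lemma~\ref{lem:use} if $B$ is uncountable, and trivial otherwise. By Lemma~\ref{lem:lhd}(3), $E$ is flat. For the last assertion, take $\nu=\aleph_1$ and compare Corollary~\ref{cor:negative}.
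\end{proof}

To reach $\beth_{\w_1}$ we must pass the strong limit cardinals of countable cofinality, where Theorem~\ref{thm:forcing} does not apply. There we use an argument modelled on the singular compactness theorem for free groups (see \cite{Shelah,EM}).

\begin{theorem}\label{thm:sharp}
If it is consistent with $\zfc$ that there are $\aleph_1$ inaccessible cardinals, then it is consistent with $\zfc+\sch$ that the least dimension of a counterexample is exactly $\beth_{\w_1}$.
\end{theorem}
\begin{proof}
Work in $L$, and let $\seq{\lambda_\xi}{\xi<\w_1}$ list the first $\w_1$ inaccessible cardinals. None is weakly compact, so all are suitable. Let $\theta_0=\aleph_1$ and $\theta_{\xi+1}=\lambda_\xi$. For limit $\xi$, let $\mu_\xi=\sup_{\zeta<\xi}\lambda_\zeta$ and $\theta_\xi=\mu_\xi^+$. Force with the full support iteration of length $\w_1$ that uses, at stage $\xi$, the poset of Theorem~\ref{thm:forcing} for $\theta_\xi$ and $\lambda_\xi$.

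We check inductively that this makes sense. The first $\xi$ stages have a dense subset of size $\leq\!\theta_\xi$, so $\lambda_\xi$ remains inaccessible and suitable, and the remaining stages are $\theta_\xi$-closed. We also need $\theta_\xi$ to be regular at stage $\xi$, with $\theta_\xi^{<\theta_\xi}=\theta_\xi$. For successor $\xi$, this follows from the chain condition and a count of names. For limit $\xi$, factor the iteration at earlier stages into a small poset followed by a closed one. This shows that $\mu_\xi$ remains a strong limit and that $\theta_\xi$ does not acquire a cofinality below $\mu_\xi$, so it remains the successor of $\mu_\xi$. No countable sequences are added, so $2^{\mu_\xi}=\mu_\xi^{\aleph_0}=\theta_\xi$.

The final model has the following properties.
\begin{enumerate}
\item[(i)] $2^\nu\leq\lambda_\xi$ for $\nu<\lambda_\xi$. Hence $\beth_{\w_1}\leq\mu$, where $\mu=\sup_\xi\lambda_\xi$.
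\item[(ii)] $(\dagger_{\theta_\xi,\nu})$ holds whenever $\theta_\xi\leq\nu<\lambda_\xi$.
\item[(iii)] Each $\theta_\xi$ is regular, and $\rho^{<\theta_\xi}<\lambda_\eta$ whenever $\xi\leq\eta$ and $\rho<\lambda_\eta$.
\end{enumerate}
Here (i) follows by counting names, and (ii) from Theorem~\ref{thm:forcing} and Lemma~\ref{lem:preserve}. For (iii), note that $\lambda_\eta$ is inaccessible at stage $\xi$, and that no sequences of length $<\!\theta_\xi$ are added from then on.

In this model, let $E$ be a barrelled space with no BCE, and with a Hamel basis $B$ of size $<\!\mu$.

\begin{claim}
For all $I\sub B$ and $\xi<\w_1$, every $J_0\in[I]^{<\theta_\xi}$ is contained in some $J\lhd I$ with $|J|<\theta_\xi$.
\end{claim}

\noindent\emph{Proof of the claim:} We use induction on $\nu=|I|$. If $\nu<\theta_\xi$, take $J=I$. Otherwise, by transitivity and the inductive hypothesis, it is enough to find $I_0\lhd I$ with $J_0\sub I_0$ and $|I_0|<\nu$. If $\theta_\eta\leq\nu<\lambda_\eta$ for some $\eta$, then $\eta\geq\xi$, and Lemma~\ref{lem:use} provides $I_0$.

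The remaining case is $\nu=\mu_\eta$ for a countable limit ordinal $\eta>\xi$. Choose $\xi=\xi_0<\xi_1<\cdots$ cofinal in $\eta$. Call a subset of $I$ \emph{$k$-small} if it has size $<\!\theta_{\xi_k}$. Call a $k$-small set $J$ \emph{$k$-pure} if $J\lhd K$ whenever $J\sub K\sub I$ and $|K|<\lambda_{\xi_{k+1}}$.

Every $k$-small set $A$ lies in a $k$-pure set. For otherwise, choose for each $k$-small $J\supseteq A$ a set $K(J)$ witnessing that $J$ is not $k$-pure. By (iii), closing off in $\theta_{\xi_k}$ steps gives a set $K$, with $A\sub K\sub I$ and $|K|<\lambda_{\xi_{k+1}}$, that contains $K(J)$ for every $k$-small $J$ with $A\sub J\sub K$. By the inductive hypothesis, one such $J$ satisfies $J\lhd K$. Then $J\lhd K(J)$ by Lemma~\ref{lem:lhd}(1), a contradiction.

We can therefore choose $k$-pure sets $I_k$ with $J_0\sub I_0\sub I_1\sub\cdots$ and $\bigcup_kI_k=I$. Then $I_k\lhd I_{k+1}$ for all $k$, and $I_0\lhd I$ by Lemma~\ref{lem:lhd}(2). \hfill$\dashv$

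\smallskip
Taking $I=B$ and $\xi=0$ gives a countable $J\lhd B$, so $E$ is flat. Thus no counterexample has dimension $<\!\beth_{\w_1}$. On the other hand, a set forcing extension of $L$ has no inner model with a measurable cardinal. So $\sch$ holds, and Corollary~\ref{cor:negative} gives a counterexample of dimension $\beth_{\w_1}$.
\end{proof}

At the other extreme, a counterexample can be smaller than every infinite-dimensional metrizable barrelled space. The next proof uses a ground model tree as a small Baire space; compare the work of Shelah and Todor\v cevi\'c \cite{ShT}.

\begin{theorem}\label{thm:small}
In every ccc extension of a model of $\ch$, there is a non-flat barrelled space of dimension $\aleph_1$. If $\bdd>\aleph_1$ in the extension, this space has no BCE.
\end{theorem}
\begin{proof}
Let $Y$ be the set of countably supported functions $\w_1\to\mathbb Z$ in the ground model, and let $T$ be the ground model tree $\mathbb Z^{<\w_1}$. In the extension, let $E=\Span(Y)\sub\K^{\w_1}$. Then $E$ has dimension $\aleph_1$. The subspace $E_\a=\{x\in E:x\rest\a=0\}$ is spanned by $Y\cap E_\a$, because $Y$ is closed under erasing the first $\a$ coordinates. Let $F$ consist of the functionals that vanish on some $E_\a$. It separates points. Also $F\neq E^*$, since some functional takes the value $1$ on every standard unit vector.

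To show that $\tau(E,F)$ is barrelled, let $D\sub F$ be nonempty and bounded, and put $p(x)=\sup_{g\in D}|g(x)|$. It suffices to show that $p$ vanishes on some $E_\a$. Suppose it does not. Then for each $n$ the open set
$$U_n=\{t\in T:\ p(y)>n\text{ for every }y\in Y\text{ extending }t\}$$
is dense in $T$. Indeed, given $t$ of length $\a$, extend it by zeros and add a large integer multiple of some $z\in Y\cap E_\a$ with $p(z)>0$. This gives $y\in Y$ extending $t$, and $g\in D$ with $|g(y)|>n$. If $\beta\geq\a$ and $g$ vanishes on $E_\beta$, then $y\rest\beta\in U_n$.

By Easton's lemma \cite[Chapter 15]{Jech}, a countably closed poset remains countably distributive in ccc extensions. So there is some $t\in\bigcap_nU_n$. Extending $t$ by zeros gives $y\in Y$ with $p(y)=\infty$, a contradiction.

Finally, suppose $\bdd>\aleph_1$, and let $\seq{f_k}{k\in\w}$ be linearly independent modulo $F$. Some sequence of numbers $r_k>0$ eventually dominates $\seq{|f_k(y)|}{k\in\w}$ for every $y\in Y$. Then $\seq{f_k/r_k}{k\in\w}$ is bounded. By Lemma~\ref{lem:criterion}, no countable enlargement is barrelled.
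\end{proof}

We close with two questions. Foreman and Woodin \cite{FW} showed, from large cardinals, that $\gch$ can fail at every infinite cardinal. A model with no counterexample at all would need a failure of $\gch$ on a similar scale.

\begin{question}
Is it consistent, relative to large cardinals, that every non-flat barrelled space has a BCE? Is this consistent for spaces of dimension $\leq\!\beth_{\w_1}$?
\end{question}

\begin{question}
Does the Proper Forcing Axiom imply that every barrelled space of dimension $\aleph_1$ is flat?
\end{question}

\end{document}
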